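# Exact Firing Rate of Spiking Neurons with Correlated Inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The firing rate of a leaky integrate-and-fire (LIF) neuron is obtained for Gaussian currents with any rational power spectrum bounded away from zero. The rate is the limit of ratios of determinants whose entries are single integrals of elementary functions. No condition is placed on the size of the correlations, on their time scale $\tau_c$ or on the refractory time. We prove that the convergence is geometric, with a ratio controlled by the input spectrum alone, and that it is uniform as $\tau_c\to0$.

---

How the output of a neuron depends on the temporal structure of its input is a basic question in the study of cortical circuits. Moreno, de la Rocha, Renart and Parga [1] considered a current with a white part and an exponentially correlated part of magnitude $\alpha$ and time scale $\tau_c$. They found the rate for $\tau_c$ much shorter than the membrane time $\tau$, with the $\sqrt{\tau_c}$ correction to first order in $\alpha$, and for $\tau_c\gg\tau$. The two limits were joined by interpolation. The large $\tau_c$ result was later extended to all $\alpha>0$ [2], and first-passage times at any $\tau_c$ were computed to first order in the strength of the colored noise [3]. For exponentially correlated noise without a white part, van Vreeswijk and Farkhooi derived an exact integral equation and solved it numerically [4]. More general spectra have been treated by solving Fokker-Planck (FP) equations numerically [5]. To our knowledge, no explicit expression with a proven error is available when $\tau_c\sim\tau$ and $\alpha$ is not small.

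In this letter we provide one. The main results are: 1) the rate is the limit of explicit ratios of determinants, for every $\tau_c$, every $\alpha>-1$ and every refractory time; 2) the formula holds for any number of exponential or damped oscillatory components; 3) its error decreases geometrically, with any ratio larger than a number $\varrho<1$ fixed by the input spectrum; 4) this bound is uniform in the singular limit $\tau_c\to0$; and 5) at first order in $\alpha$ the rate has a closed form that covers both limits studied in [1].

**Neuron model and input statistics.** The potential obeys $\dot V=-V/\tau+I(t)$. When it reaches $\Theta$ a spike is emitted, and $V$ is held at $H<\Theta$ for a time $\tau_{ref}\ge0$. The rate $\nu_{out}$ is the long-time number of spikes per unit time. The current is stationary and Gaussian, with mean $\mu$ and covariance

$$
C(t)=\sigma_w^2\Big[\delta(t)+\frac{1}{2\tau_c}\,c^Te^{-A|t|/\tau_c}\,b\Big]. \tag{1}
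$$

Here $b,c\in\mathbb R^d$, the real matrix $A$ has eigenvalues with positive real part, and $d$ is minimal. We assume only that the power spectrum is strictly positive. The correlation magnitude is $\alpha=c^TA^{-1}b>-1$, and the input of [1] is the case $d=1$, $A=1$.

For symmetric matrices $\Pi$ define

$$
D(\Pi)=\begin{pmatrix}2&(b-\Pi c)^T\\ b-\Pi c&A\Pi+\Pi A^T\end{pmatrix}.
$$

We use the positive real lemma [6,7]. Under our assumptions, the solutions of $D(\Pi)\ge0$ have a smallest and a largest element, $0<\Pi_-\le\Pi_+$, and $D(\Pi)>0$ has a solution. Strict solutions form an open set, so $\Pi_-<\Pi_+$ and

$$
\varrho\equiv\sqrt{\lambda_{\max}(\Pi_-\Pi_+^{-1})}<1. \tag{2}
$$

This number is the largest correlation coefficient between linear functionals of the past and of the future of the current [6].

A change of basis $(A,b,c)\to(TAT^{-1},Tb,T^{-T}c)$ leaves Eq. (1) unchanged and sends $\Pi$ to $T\Pi T^T$. We call a basis *admissible* if $D(\mathbb 1)>0$. Each strict solution $\Pi$ gives one, through $T=\Pi^{-1/2}$.

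We measure time in units of $\tau$ and put $\gamma=\tau/\tau_c$ and $V=\mu\tau+\sigma_w\sqrt{\tau/2}\,x$. The threshold and reset become $x=\theta$ and $x=h$. In an admissible basis the dynamics between spikes is

$$
dx=(-x+\sqrt\gamma\,c\cdot z)\,dt+dW_0,\qquad dz=-\gamma Az\,dt+\sqrt\gamma\,dW, \tag{3}
$$

where $(W_0,W)$ is a Brownian motion with covariance matrix $D(\mathbb 1)$. Indeed, the stationary density of $z$ is the standard Gaussian $\phi(z)$, and the noise driving $x$ has covariance $2\delta(t)+\gamma c^Te^{-\gamma A|t|}b$. Two representations of one input were already used in [2]. Here the freedom to choose among all of them will give the rate of convergence.

**The exact solution.** We expand the density of nonrefractory neurons as $f=\phi(z)\sum_nP_n(x)e_n(z)$ [8]. The $e_n$ are orthonormal Hermite polynomials, and $n$ is a multi-index of degree $|n|$. The escape flux is expanded in the same way, with coefficients $J_n$. With the ladder operators $a=\nabla_z$ and $a^\dagger=z-\nabla_z$, the stationary FP problem on the whole $x$ axis is

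$$
\mathcal LP=\mathcal SJ,\qquad P(\theta)=0,\qquad\int P_0\,dx=1, \tag{4}
$$

where

$$
\mathcal L=\partial_x^2+\partial_xx-\gamma\,a^\dagger\!\cdot Aa-\sqrt\gamma\,\partial_x(b\cdot a^\dagger+c\cdot a),
$$

$$
\mathcal SJ=J\,\delta(x-\theta)-\Gamma J\,\delta(x-h).
$$

The operator $\Gamma$ propagates $z$ through the refractory period. On degree $k$ it is the $k$-th tensor power of $e^{-A\tau_{ref}/\tau_c}$.

As in [4], we treat threshold and reset as a sink and a source for the free process (3). Start that process from $x(0)=x'$ with $z(0)$ stationary, and let $g_{mn}(t;x')$ be the mean of $e_m(z(t))\,\delta(\theta-x(t))\,e_n(z(0))$. A Gaussian integration gives

$$
\sum_{m,n}g_{mn}\frac{\zeta^m\eta^n}{\sqrt{m!\,n!}}=\frac{1}{\sqrt{2\pi s}}\exp\Big[\zeta\cdot e^{-\gamma At}\eta-\frac{(\theta-x'e^{-t}-\zeta\cdot u-\eta\cdot v)^2}{2s}\Big]. \tag{5}
$$

Here $s$ is the variance of $x(t)$, and $u$ and $v$ are its covariances with $z(t)$ and $z(0)$. They vanish at $t=0$ and obey

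$$
\dot u=-(1+\gamma A)u+\sqrt\gamma\,b,\qquad \dot v=-v+\sqrt\gamma\,e^{-\gamma A^Tt}c,\qquad \dot s=2-2s+2\sqrt\gamma\,c\cdot u .
$$

Define

$$
M=\int_0^\infty\big[g(t;\theta)-g(t;h)\Gamma\big]dt,\qquad p_m=g_{m0}(\infty). \tag{6}
$$

Each entry of the integrand is $O(t^{-1/2})$ at small $t$ and decays exponentially at large $t$. Let $M_N$ be the block of $M$ with $|m|,|n|\le N$, and let $M_N'$ be this block with the column $n=0$ replaced by $p$. Our result is

$$
\boxed{\;\nu_{out}=\lim_{N\to\infty}\nu_N,\qquad \nu_N=\frac{\det M_N'}{\tau\det M_N+\tau_{ref}\det M_N'}\;} \tag{7}
$$

More precisely, *for every $q\in(\varrho,1)$ and $\tau_{max}<\infty$ there are constants $K$ and $N_0$, independent of $N$ and $\tau_c$, such that*

$$
|\nu_{out}-\nu_N|\le Kq^N\qquad\text{for all } N\ge N_0,\quad 0<\tau_c\le\tau_{max}. \tag{8}
$$

By Eq. (5), a change of basis multiplies $p$ and conjugates $M$ by the operator that acts as $T^{\otimes k}$ on degree $k$. Hence Eq. (7) can be evaluated in any basis, admissible or not.

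We prove Eq. (8) in five steps. The first four are carried out in a fixed admissible basis. Constants $K$ may change from line to line, but do not depend on $N$ or on $\gamma\ge\tau/\tau_{max}$.

*Energy estimate.* Let $|\cdot|$ and $\langle\cdot,\cdot\rangle$ be the Euclidean norm and product of coefficient sequences. Let $\Lambda$ be diagonal with entries $(1+\gamma|n|)^{1/2}$, and let $w=e^{\kappa x^2}$ with $\kappa>0$ small. Define

$$
\|P\|_0^2=\int w|P|^2,\qquad\|P\|^2=\int w\big(|P'|^2+x^2|P|^2+|\Lambda P|^2\big),
$$

$$
|J|_-=|\Lambda^{-1/2}J|,\qquad\|F\|_*=\sup_{\|Y\|\le1}\int\langle wY,F\rangle .
$$

By a solution we mean a weak solution with $\|P\|$ and $|J|_-$ finite. Bounded sets in $\|\cdot\|$ are precompact in $\|\cdot\|_0$, uniformly in $\gamma$. This follows from Rellich's theorem, since large $|x|$ and large $|n|$ contribute uniformly little to $\|\cdot\|_0$.

The inequality $\lambda\,y(x')^2\le\int(y'^2+\lambda^2y^2)$ gives $|\Lambda^{1/2}P(x')|\le\|P\|$. Also, $\Gamma$ commutes with $\Lambda$ and is a contraction, because $A+A^T>0$. Therefore $\|\mathcal SJ\|_*\le K|J|_-$.

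Integrating by parts, the form $B(\psi,P)=-\int\langle\psi,\mathcal LP\rangle$ is

$$
B=\int\Big[\langle\psi',P'+xP-\sqrt\gamma\,c\cdot aP\rangle+\sqrt\gamma\,\langle b\cdot a\psi,P'\rangle+\gamma\sum_{i,j}A_{ij}\langle a_i\psi,a_jP\rangle\Big].
$$

Since $\sum_i|a_iP|^2=\sum_n|n|P_n^2$, we have $|B(wY,P)|\le K\|Y\|\|P\|$. For any smooth weight $w$,

$$
B(wP,P)=\int w\big[Q+x\langle P,P'\rangle\big]+\int w'\langle P,P'+xP-\sqrt\gamma\,c\cdot aP\rangle, \tag{9}
$$

where $Q$ is the quadratic form of $D(\mathbb 1)/2$ evaluated on $(P',\sqrt\gamma\,aP)$. Admissibility gives $Q\ge\varepsilon(|P'|^2+\gamma\sum_i|a_iP|^2)$ with $\varepsilon>0$.

Now take $w=e^{\kappa x^2}$. The term of Eq. (9) that contains $c$ explicitly is bounded in size by

$$
\int w\Big[\frac\varepsilon2\gamma\sum_i|a_iP|^2+\frac{2\kappa^2|c|^2}{\varepsilon}x^2|P|^2\Big].
$$

The other terms outside $Q$ add up to $\int w[\kappa(1-2\kappa)x^2-\frac12-\kappa]|P|^2$. For small $\kappa$ we thus obtain, with some $\varepsilon'>0$,

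$$
B(wP,P)\ge\varepsilon'\|P\|^2-2\|P\|_0^2. \tag{10}
$$

By the Lax-Milgram theorem and compactness, $\mathcal L$ is a Fredholm operator of index zero from $\|\cdot\|$ to $\|\cdot\|_*$.

*The free problem.* Suppose that $\mathcal LP=\mathcal SJ$, where $J$ has finite degree. Let $\psi_t(x,z)$ be the mean of $\chi(x(t))e_m(z(t))$ for the free process started at $(x,z)$, with $\chi$ smooth and compactly supported. This function and its derivatives grow at most polynomially, so it is a valid test function, and

$$
\frac{d}{dt}\int\langle\psi_t,P\rangle=\int\langle\psi_t,\mathcal SJ\rangle .
$$

As $t\to\infty$, $\psi_t$ tends to a constant. Integrating over $t$ gives

$$
P=P^{free}\int P_0\,dx-\int_0^\infty e^{t\mathcal L}\mathcal SJ\,dt ,
$$

where $P^{free}$ represents the free stationary density. Each component of either side is continuous in $x$, so

$$
P(\theta)=p\int P_0\,dx-MJ. \tag{11}
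$$

Taking $J=0$ shows that the kernel of $\mathcal L$ contains only multiples of $P^{free}$. Every $F=\mathcal LP$ satisfies $\int F_0=0$. As the index is zero, the kernel is one-dimensional and $\int F_0=0$ is the only solvability condition. The source $\mathcal SJ$ satisfies it. Hence, for each $J$ and each value of $\int P_0$, there is exactly one solution of $\mathcal LP=\mathcal SJ$.

*Identification of the rate.* Suppose that $\mathcal LP=\mathcal SJ$ and $P(\theta)=0$, with any value of $\int P_0$. A change of basis by a scalar slightly below one preserves admissibility, $J_0$ and $P_0$, and makes $J$ square summable. We may therefore assume that the densities $j(z)$ and $j_r(z)$ with coefficients $J$ and $\Gamma J$ are integrable. So are $f$ and $\nabla f$, because $\|P\|<\infty$.

Let $t_*$ be the time at which the free process first hits the plane $x=\theta$. It is finite almost surely. For $\lambda\ge0$ and smooth bounded $\psi$, put

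$$
U(x,z)=E_{x,z}\big[e^{-\lambda t_*}\psi(z(t_*))\big].
$$

The diffusion (3) is nondegenerate. So $U$ is bounded, equals $\psi$ on the plane, is smooth up to it from each side, and solves the backward equation with eigenvalue $\lambda$ away from it. Since $f$ vanishes on the plane, Green's identity gives

$$
\int\psi\,j\,dz-\int U(h,z)\,j_r\,dz=\lambda\int Uf\,dx\,dz. \tag{12}
$$

To justify this at infinity, insert a cutoff of growing radius and move all derivatives off $U$. The extra terms vanish because $f$ and $\nabla f$ are integrable and the drift is linear.

For $\lambda=0$, Eq. (12) says that $j$ is invariant for the Markov chain formed by the values of $z$ at successive spikes. By the strong maximum principle, the probability of hitting a given part of the plane is either zero from every point below it or positive from every such point. The transition laws of the chain therefore have the same null sets, and so does every invariant probability.

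The positive and negative parts of an invariant density are invariant and mutually singular, so one of them vanishes. Hence, if $J\ne0$, then $J_0\neq0$ and $j/J_0$ is the unique invariant probability, which is ergodic. Taking $\psi=1$ in Eq. (12), dividing by $\lambda$ and letting $\lambda\to0$ gives

$$
J_0\,\bar t=\int P_0\,dx,
$$

where $\bar t>0$ is the stationary mean time from reset to threshold. If instead $J=0$, then $P$ is a multiple of $P^{free}$ that vanishes at $\theta$, so $P=0$.

Two facts follow. First, the only solution with $\int P_0=0$ is zero. Second, by the ergodic theorem, a solution of Eq. (4) satisfies

$$
\nu_{out}^{-1}=\tau_{ref}+\tau/J_0. \tag{13}
$$

Moreover, $P=0$ for $x>\theta$. That part of $f$ receives no reinjection, so Eq. (12) applied to it shows that it has no flux and lies in the kernel of $\mathcal L$.

*Stability.* Suppose that $J$ has degree at most $N$, that $P_n(\theta)=0$ for $|n|\le N$, and that $\mathcal LP=\mathcal SJ+F$. We claim that, for $N_0\le N\le\infty$,

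$$
\|P\|+|J|_-\le K\Big(\|F\|_*+\Big|\int P_0\,dx\Big|\Big). \tag{14}
$$

Choose a smooth $\chi$, compactly supported in $(h,\infty)$ and equal to one near $\theta$, and test the equation with $\chi^2P$. The term $\mathcal SJ$ drops out, because $\chi(h)=0$ and $\langle J,P(\theta)\rangle=0$. Put $\mathcal E^2=\int\chi^2(|P'|^2+|\Lambda P|^2)$. Equation (9) with weight $\chi^2$ gives

$$
\mathcal E^2\le K(\|P\|_0+\|F\|_*)(\mathcal E+\|P\|_0),
$$

and so $\mathcal E\le K(\|P\|_0+\|F\|_*)$.

Next, test with $\chi_1e^{-\Lambda|x-\theta|}\Lambda^{-1}J$, where the smooth cutoff $\chi_1$ is supported where $\chi=1$ and $\chi_1(\theta)=1$. This function has norm at most $K|J|_-$, and its pairing with $\mathcal SJ$ is $|J|_-^2$. Thus $|J|_-\le K(\mathcal E+\|F\|_*)$. Together with Eq. (10), this gives

$$
\|P\|+|J|_-\le K(\|P\|_0+\|F\|_*). \tag{15}
$$

We remove $\|P\|_0$ by compactness, as in the theory of Galerkin methods [9]. If Eq. (14) failed, there would be a sequence with $N\to\infty$, $\|P\|+|J|_-=1$, $\|F\|_*\to0$ and $\int P_0\to0$. Along a subsequence $\gamma$ has a limit, possibly infinite, and $P$ converges in $\|\cdot\|_0$. By Eq. (15), the limit of $P$ is not zero.

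If $\gamma$ has a finite limit, each component of the equation passes to the limit. We obtain a nonzero solution with $P(\theta)=0$ and $\int P_0=0$, which the previous step excludes.

If $\gamma\to\infty$, only $P_0$ survives. The vector $\sqrt\gamma\,(P_n)_{|n|=1}$ is bounded, and has a weak limit $Y$ along a subsequence. Divide the equations of degree one by $\sqrt\gamma$. Their sources disappear, since $J_n=O(\gamma^{1/4})$ for $|n|=1$ and $\|F\|_*\to0$. This leaves $AY=-bP_0'$. The equation of degree zero, integrated once, becomes

$$
(1+\alpha)P_0'+xP_0=-J_0\,\mathbf 1_{(h,\theta)},\qquad P_0(\theta)=0 .
$$

Its solution has constant sign, so $\int P_0=0$ forces $P_0=0$. This is again a contradiction, and Eq. (14) is proved.

*Geometric convergence.* Let $N\ge N_0$. If $M_NJ=0$, the free solution with $\int P_0=0$ meets the hypotheses of Eq. (14), by Eq. (11). Then $J=0$, so $M_N$ is invertible. Let $J^N$ solve $M_NJ^N=(p_m)_{|m|\le N}$, and let $P^N$ be the corresponding free solution with unit mass. Cramer's rule gives $J_0^N=\det M_N'/\det M_N$.

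By Eq. (14), $(P^N,J^N)$ is bounded. Any weak limit $(P,J)$ solves Eq. (4), and hence gives the rate through Eq. (13). It satisfies $|J|_-\le K$.

We now compare two bases, in the spirit of the Combes-Thomas argument [10]. Since $D$ is affine, it has strict solutions $\Pi_1$ and $\Pi_2$ arbitrarily close to $\Pi_-$ and $\Pi_+$. The corresponding admissible bases are related by $T=\Pi_2^{-1/2}\Pi_1^{1/2}$, and by Eq. (2) we can arrange that $\|T\|\le q$. We use the same $\kappa$ in both.

Construct $(P,J)$ in the first basis and carry it to the second. Its components of degree $k$ are multiplied by $T^{\otimes k}$. In the second basis, the part $J^>$ of $J$ with $|n|>N$ therefore satisfies $|J^>|_-\le Kq^{N+1}$.

Apply Eq. (14), in the second basis, to the pair $(P-P^N,\;J-J^>-J^N)$. This pair has zero mass and source $F=\mathcal SJ^>$, so

$$
|J_0-J_0^N|\le Kq^N .
$$

Since $J_0>0$, Eq. (13) now gives Eq. (8), after increasing $N_0$ if necessary. This completes the proof.

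**Results and comparison with known limits.** For the input of [1], the condition $D(\Pi)\ge0$ is $4\Pi\ge(b-\Pi c)^2$ with $bc=\alpha$. Thus $c^2\Pi_\pm=(\sqrt{1+\alpha}\pm1)^2$ and

$$
\varrho=\frac{|\sqrt{1+\alpha}-1|}{\sqrt{1+\alpha}+1}. \tag{16}
$$

The values $\alpha=0.21$, $-0.19$, $3$ and $7$ used in [1] give $\varrho=1/21$, $1/19$, $1/3$ and about $0.48$. Choosing $b=1$ and $c=\alpha$, we have

$$
u=\sqrt\gamma\,\frac{1-e^{-(1+\gamma)t}}{1+\gamma},\qquad v=\alpha\sqrt\gamma\,\frac{e^{-t}-e^{-\gamma t}}{\gamma-1},
$$

$$
s=\Big(1+\frac{\alpha\gamma}{1+\gamma}\Big)(1-e^{-2t})-\frac{2\sqrt\gamma}{1+\gamma}\,e^{-t}v,
$$

with the limit taken at $\gamma=1$. In terms of $y=(\theta-x'e^{-t})/\sqrt s$ and the probabilists' Hermite polynomials, Eq. (5) reads

$$
g_{mn}=\frac{e^{-y^2/2}}{\sqrt{2\pi s}}\sum_{k=0}^{\min(m,n)}\frac{\sqrt{m!\,n!}\;e^{-k\gamma t}\,u^{m-k}v^{n-k}}{k!\,(m-k)!\,(n-k)!\;s^{(m+n)/2-k}}\,\mathrm{He}_{m+n-2k}(y).
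$$

Finally, $\Gamma$ is diagonal with entries $r^n$, where $r=e^{-\tau_{ref}/\tau_c}$. These expressions and Eq. (7) replace the interpolation of [1,2]. The lowest order, $N=0$, takes $z$ to be stationary at threshold and is a closure of the Wilemski-Fixman type [11].

For weak correlations, Eq. (4) can be solved in closed form. Introduce

$$
\Psi_k(x)=\int_0^\infty y^{k-1}e^{xy-y^2/2}dy,\qquad \Delta_k=\Psi_k(\theta)-\Psi_k(h),\qquad\Delta_k^r=\Psi_k(\theta)-r\Psi_k(h).
$$

These functions satisfy $\Psi_k'=\Psi_{k+1}$ and $\Psi_k''-x\Psi_k'=k\Psi_k$. The white noise rate is $\nu_0=(\tau_{ref}+\tau t_0)^{-1}$, with $t_0=\int_h^\theta\Psi_1$. The normalized white noise density $f_0$ satisfies $k\int\Psi_kf_0=\Delta_k/t_0$.

Take $|b|=|c|=\sqrt{|\alpha|}$. Equation (14) also holds for $b=c=0$. Using it degree by degree, with the coupling terms as the source, shows that $P_1=O(|\alpha|^{1/2})$, while $P_0-f_0$ and $P_2$ are $O(\alpha)$. Test the equation of degree zero with a primitive of $\Psi_1$, and that of degree one with $\Psi_k$. This gives

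$$
J_0t_0=1+\sqrt\gamma\,c\int\Psi_1P_1,
$$

$$
(k-\gamma)\int\Psi_kP_1+\frac{\sqrt\gamma\,b\,\Delta_{k+1}}{(k+1)t_0}=J_1\Delta_k^r+O(|\alpha|^{3/2}).
$$

Setting $k=\gamma$ determines $J_1$, and then $k=1$ determines the remaining integral. We obtain

$$
\nu_{out}=\nu_0+\frac{\alpha\,\tau^2\nu_0^2}{\tau-\tau_c}\Big[\frac{\Delta_2}{2}-\frac{\Delta_{\gamma+1}\,\Delta_1^r}{(1+\gamma)\,\Delta_\gamma^r}\Big]+O(\alpha^2), \tag{17}
$$

where the singularity at $\tau_c=\tau$ is removable. This is the counterpart, with reset and refractory period, of the first-order passage time of [3]. Its two limits can be compared with [1].

For $\tau_c\ll\tau$ we have $\Delta_{\gamma+1}/\Delta_\gamma^r\sim\sqrt\gamma$. To first order in $\alpha$,

$$
\nu_{out}\simeq\nu_{eff}-\alpha\sqrt{\tau_c\tau}\,\nu_0^2\,\big[\Psi_1(\theta)-r\Psi_1(h)\big],
$$

where $\nu_{eff}$ is the white noise rate at variance $\sigma_w^2(1+\alpha)$. For $\tau_{ref}\gg\tau_c$ this is the small $\tau_c$ formula of [1], whose $R(\hat\Theta)$ equals $\Psi_1(\theta)$. For $\tau_{ref}=0$ there is an additional reset term. It is about 1% of the threshold term for the parameters of Fig. 1 of [1], which explains the agreement found there at zero refractory time.

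For $\tau_c\gg\tau$ we have $\Delta_\gamma^r\to1/(\tau\nu_0)$, so that

$$
\nu_{out}\simeq\nu_0+\frac{\alpha\tau^2\nu_0^2}{\tau_c}\Big[\tau\nu_0\Delta_1^2-\frac{\Delta_2}{2}\Big].
$$

This agrees with [1] at $\tau_{ref}=0$. For $\tau_{ref}>0$, the first term in [1] carries a factor $(1-\nu_0\tau_{ref})^{-1}$ that is absent here. Averaging $\nu_0$ over a frozen Gaussian shift of the mean current gives the expression above, without that factor.

The result has two limitations. The constants $K$ and $N_0$ come from a compactness argument and are not explicit, and we have not shown that the ratio $\varrho$ is optimal. Also, the current must have a white component. Finite synaptic time constants remove it [12], and Eq. (16) gives $\varrho\to1$ as the white part becomes negligible. A convergence proof for that case would need a different estimate.
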